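# Boundary Correlations of the Three-Dimensional Ising Model Are #P-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spin correlations of the Ising ferromagnet on the $n\times n\times n$ cube are #P-hard to compute whenever $\tanh\beta$ is rational, even if all marked spins lie on the surface. Every bond is present, all bonds are equal, and there is no field. In two dimensions the same problem is in polynomial time. The proof has three ingredients: (1) a $p$-adic reading of the high-temperature expansion, which is available at every such temperature; (2) an exchange argument, which turns rows of marked spins into wires; and (3) a planar junction whose failure to be Pfaffian yields a crossover. By duality, the partition function of the uniform three-dimensional $\mathbb Z_2$ gauge theory with prescribed boundary values is also #P-hard.

## 1. Introduction

We study the following problem. The input is an integer $n$, written in unary, and a set $A$ of vertices of the grid graph $\{1,\dots,n\}^3$. For a fixed inverse temperature $\beta>0$, the task is to compute
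$$\langle\sigma_A\rangle=\frac{\sum_\sigma \prod_{v\in A}\sigma_v\;\exp\big(\beta\sum_{uv\in E}\sigma_u\sigma_v\big)}{\sum_\sigma \exp\big(\beta\sum_{uv\in E}\sigma_u\sigma_v\big)},$$
where $\sigma$ ranges over all $\pm1$ assignments to the vertices. This is a rational function of $\tau=\tanh\beta$. We take $\tau$ to be a fixed rational number.

On the square grid every such correlation is computable in polynomial time by the Pfaffian method [8, 17]. If $A$ lies on the boundary, $\langle\sigma_A\rangle$ is even a Pfaffian of two-point functions [11]. Van Engelenburg, Heeney and Lis [7] recently showed that these Pfaffian relations essentially characterize planarity. That excludes one kind of formula in three dimensions, but not other algorithms.

The three-dimensional model is often called intractable on the strength of two results. Barahona [2] proved NP-hardness for spin glasses on a two-layer grid, and Istrail [14] extended this to non-planar crystal lattices in general. In both, the instance is written into the couplings, which vary from bond to bond. The same is true of the hardness results for $\mathbb Z_2$ lattice gauge theory in [6]. With equal couplings the partition function is #P-hard [15, 16], but then the instance is written into the graph. Hardness is also known for translation-invariant systems whose interactions are designed to simulate computation [9].

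None of these results applies to the ordinary ferromagnet on the full cubic lattice, and to our knowledge no hardness result for that model was known. Some input besides $n$ is needed, since otherwise the instances are too sparse to carry an NP-hardness reduction (see [18]). A correlation function supplies that input without changing the Hamiltonian. Our main theorem is the following. All reductions are polynomial-time Turing reductions.

**Theorem 1.1.** *Fix a rational $\tau$ with $0<\tau<1$. Computing $\langle\sigma_A\rangle$ on the cube is #P-hard, even if $A$ is contained in the surface of the cube. If $1/\tau$ is not an integer, it is #P-hard even if $A$ is contained in a single face.*

The theorem extends to higher dimensions, to the torus, and to slabs with only two layers (Theorem 4.7). It also gives the hardness of a partition function with positive, uniform weights, in which the only input is a boundary condition (Corollary 4.6). These results concern exact computation in finite volume. They do not address approximation, or the Ising partition function with fixed boundary spins.

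The difficulty is that no bond can be deleted. Every gadget therefore interacts with every other gadget through the bulk, and at low temperature these interactions are not small. Three ideas overcome this.

1. *A $p$-adic expansion.* For some prime $p$, either $\tau$ or $1/\tau$ is $p$-adically small. The high-temperature expansion then has a dominant term, whatever the real size of $\tau$.
2. *Wires.* A row of marked spins carries one bit, and an exchange argument shows that wires decouple to any prescribed polynomial precision. Chains of marked points on a uniform lattice also appear in NP-hardness proofs for minimum-weight decoding [12, 23], where only the dominant term matters. Here we need polynomially many orders. We never compute the higher-order terms, but read them from the oracle.
3. *A crossover from the bulk.* Our marked spins lie in a plane, so the dominant term counts planar perfect matchings and is easy. The hardness comes from a fourth-order correction, in which one path steps over another. We compute this correction for one junction, and remove everything else by gadgets and polynomial interpolation [20, 21].

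Section 2 sets up notation. Section 3 proves the locality lemmas. Section 4 computes the signatures of six local patterns and uses them to prove Theorem 1.1.

## 2. Notation and Background

### 2.1 Joins and excess

Let $H$ be a finite connected simple graph with at least two vertices and a root $o$. We work in the Cartesian product $\mathbb Z^2\times H$, and identify the *floor* $\mathbb Z^2\times\{o\}$ with $\mathbb Z^2$. The *distance* between two vertices is the $\ell^\infty$ distance between their projections to $\mathbb Z^2$. A *box* is the product of a rectangle with $H$. Until Theorem 4.7, $H$ is a path on $2N+1$ vertices and $o$ is an endpoint. The box $\{-N,\dots,N\}^2\times H$ is then a cube, and the floor contains one of its faces.

Write $\oplus$ for symmetric difference, and $\partial F$ for the set of vertices of odd degree in an edge set $F$. If $\partial F=B$, we call $F$ a *$B$-join* and the vertices of $B$ its *sources*. In a box $\Lambda$, put $W_z(B)=\sum_{\partial F=B}z^{|F|}$. The high-temperature expansion [22] states that
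$$\langle\sigma_B\rangle=W_\tau(B)/W_\tau(\emptyset).$$

If the numerator of $\tau$ exceeds $1$, let $\theta=\tau$. Otherwise let $\theta=1/\tau$. In both cases some prime $p$ divides the numerator of $\theta$. Let $\nu$ be the $p$-adic valuation and let $\mathcal O=\{x\in\mathbb Q:\nu(x)\ge0\}$. A *unit* is a number of valuation $0$. Fix a precision $M\ge6$. Unless another modulus is given, $x\equiv y$ means $x-y\in\theta^M\mathcal O$.

The *excess* of a $B$-join is
$$\varepsilon(F)=|F|-|B|/2=\sum_v\lfloor \deg_F(v)/2\rfloor .$$
A *defect* of $F$ is a vertex of degree at least $2$ in $F$. We will use two facts repeatedly:

- $F$ has at most $\varepsilon(F)$ defects.
- If neither end of an edge of $F$ is a defect, then both ends are sources.

Define
$$Z_\Lambda(B)=\sum_{\partial F=B}\theta^{\varepsilon(F)},\qquad Y_\Lambda(B)=Z_\Lambda(B)/Z_\Lambda(\emptyset).$$
Both vanish if $|B|$ is odd. Modulo $\theta$, the sum $Z_\Lambda(B)$ counts the perfect matchings of the subgraph induced by $B$. In particular $Z_\Lambda(\emptyset)$ is a unit and $Y_\Lambda(B)\in\mathcal O$.

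**Lemma 2.1.** *Let $O$ be the set of vertices of odd degree in $\Lambda$, and let $|B|$ be even. Then $\theta^{|B|/2}Y_\Lambda(B)$ equals $\langle\sigma_B\rangle$ if $\theta=\tau$, and equals $\langle\sigma_{B\oplus O}\rangle/\langle\sigma_O\rangle$ if $\theta=1/\tau$.*

*Proof.* By definition, $\theta^{|B|/2}Y_\Lambda(B)=W_\theta(B)/W_\theta(\emptyset)$. This gives the first case. For the second, taking complements of edge sets gives $W_\tau(B\oplus O)=\tau^{|E|}W_{1/\tau}(B)$, and $W_\tau(O)>0$. ∎

In the cube, $O$ lies on the surface. So the oracle of Theorem 1.1 gives us $Y_\Lambda(B)$ exactly, for every set $B$ on the floor.

### 2.2 Planar networks

A *signature* of arity $k$ is a function $\{0,1\}^k\to\mathbb Q$. A *planar network* $\Omega$ is a plane graph with a rational weight $w_e$ on each edge, equal to $1$ unless specified. Each vertex $v$ has a signature $f_v$, whose arguments are the incident edges in cyclic order. The value of the network is
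$$\mathrm{Holant}(\Omega)=\sum_{x\in\{0,1\}^E}\ \prod_e w_e^{x_e}\prod_v f_v(x|_v).$$
A *gadget* is a planar network with dangling edges, called *legs*, on its outer face. It has a signature in the obvious way.

We use three named signatures. The first is the binary disequality $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The second is $\mathrm{One}_3$, the indicator that exactly one of three bits is $1$. The third is the *crossover*, the indicator that $y_1=y_3$ and $y_2=y_4$.

A signature is *even* if it vanishes on inputs of odd weight. For an even signature $f$ of arity $4$, write $f_I$ for its value on the indicator vector of $I$, and write $\bar y$ for the complement of $y$. Define
$$\Delta(f)=f_\emptyset f_{1234}-f_{12}f_{34}-f_{14}f_{23}+f_{13}f_{24}=\frac12\sum_{|y|\text{ even}}(-1)^{y_1+y_3}f(y)f(\bar y).\tag{1}$$
The equation $\Delta(f)=0$ is the matchgate identity, or Pfaffian relation, in arity $4$ [4].

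## 3. Locality Techniques

### 3.1 Exchanging joins

We first show that distant sets of sources do not interact modulo $\theta^M$. The method is to swap two configurations inside a surface on which they agree, as in disagreement percolation [3].

A finite set $C$ *has room* in a box if the box contains every vertex within distance $2M+1$ of $C$. For $C\subset\mathbb Z^2$ and $1\le j\le M$, let $Q_j$ be the set of vertices within distance $2j$ of $C$. The *shell* $S_j$ consists of the vertices at distance $2j$ or $2j+1$. The shells are disjoint, and $S_j$ contains both ends of every edge leaving $Q_j$.

A shell is *clean* for a join if it contains none of its defects. A pair of joins $(F,F')$ is *light* if $\varepsilon(F)+\varepsilon(F')<M$. A light pair has fewer than $M$ defects in total, so some shell is clean for both joins.

**Lemma 3.1.** *Let $C$ have room in the boxes $\Lambda$ and $\Lambda'$. Let $B\subseteq\Lambda$ and $B'\subseteq\Lambda'$ agree on all vertices at distance $1,\dots,2M+1$ from $C$. Let $(F,F')$ be a light pair consisting of a $B$-join in $\Lambda$ and a $B'$-join in $\Lambda'$, and let $S_j$ be the first shell that is clean for both. Suppose that $F$ and $F'$ use the same edges leaving $Q_j$.*

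*Exchange the edges of $F$ and $F'$ that have both ends in $Q_j$. This exchanges the parts of $B$ and $B'$ lying over $C$, and it preserves the total excess. Applying the same operation to the new pair restores $(F,F')$.*

*Proof.* At each vertex of $Q_j$ the two degrees are exchanged, and at every other vertex they are unchanged. This gives the claims about sources and excess. The union of the two defect sets is also unchanged, so the new pair has the same first clean shell. ∎

Modulo $\theta^M$, a product $Z_\Lambda(B)Z_{\Lambda'}(B')$ is a sum over light pairs. So Lemma 3.1 yields congruences between such products.

**Lemma 3.2.**

(a) *Modulo $\theta^M$, the value $Y_\Lambda(B)$ is the same for all boxes in which $B$ has room. This common value $Y(B)$ is invariant under the isometries of $\mathbb Z^2$.*

(b) *If $B_1$ and $B_2$ are at distance more than $2M+1$, then $Y(B_1\cup B_2)\equiv Y(B_1)Y(B_2)$.*

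*Proof.* For (a), let $C$ be the projection of $B$, and let $B'=\emptyset$. The shells contain no sources. Hence neither join uses an edge leaving $Q_j$ when $S_j$ is clean for both. Lemma 3.1 gives
$$Z_\Lambda(B)Z_{\Lambda'}(\emptyset)\equiv Z_\Lambda(\emptyset)Z_{\Lambda'}(B).$$
Invariance follows, because isometries map boxes to boxes.

For (b), work in one large box and let $C$ be the projection of $B_1$. The same argument gives $Z(B_1\cup B_2)Z(\emptyset)\equiv Z(B_2)Z(B_1)$. ∎

### 3.2 Cutting a wire

A long row of sources can be paired up in two ways. The next lemma says that it may be cut in two corresponding ways, and that both cuts have the same coefficient.

Let $L$ be the horizontal axis of the floor, identified with $\mathbb Z$. Put
$$I_0=\{-2M,\dots,2M-1\},\qquad D_0=\{-4M-2,\dots,4M+1\},$$
and let $I_1=-I_0$ and $D_1=-D_0$. For a set $B$, write $B^s=B\setminus I_s$. The set $D_s$ is a segment of even length, and $D_s^s$ consists of two such segments. Each of these sets has exactly one perfect matching, so
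$$\kappa=Y(D_0)/Y(D_0^0)$$
is a unit.

**Lemma 3.3.** *If $B$ agrees with $L$ on all vertices within distance $4M+1$ of the origin, then*
$$Y(B)\equiv\kappa\,\big(Y(B^0)+Y(B^1)\big).$$

*Proof.* Work in one large box. Let $C$ be the square of radius $2M$ about the origin, so that $Q_j$ has the even radius $r=2M+2j$.

Let $F$ be a join for $B$, $B^0$ or $B^1$ with $\varepsilon(F)<M$, and let $S_j$ be clean for $F$. The only edges leaving $Q_j$ that $F$ can use are the edges $e^+=\{r,r+1\}$ and $e^-=\{-r,-r-1\}$ of $L$. Since $Q_j$ contains an odd number of sources, $F$ uses exactly one of them.

We claim that the side used does not depend on the clean shell. There are $2M-1$ even integers $i$ with $|i|<2M$. Choose one such that $F$ has no defect with first coordinate $i$ or $i+1$. Let $Q$ be the part of $Q_j$ with first coordinate greater than $i$. The only edges leaving $Q$ that $F$ can use are $e^+$ and, if $F$ is a $B$-join, the edge $\{i,i+1\}$ of $L$. Now count the sources in $Q$.

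- For $B$ the count is even. So $F$ uses $e^+$ if and only if it uses $\{i,i+1\}$, a condition independent of $j$.
- For $B^0$ the count is odd, so $F$ uses $e^+$.
- For $B^1$ the count is even, so $F$ uses $e^-$.

This proves the claim. Say that $F$ has *phase* $0$ if it uses $e^+$, and phase $1$ otherwise. Every $B^s$-join of excess less than $M$ has phase $s$.

Let $Z_s(B)$ be the part of $Z(B)$ that comes from joins of phase $s$ and excess less than $M$. Then $Z(B)\equiv Z_0(B)+Z_1(B)$. The set $D_s$ also satisfies the hypothesis of the lemma, and two joins of the same phase agree on the edges leaving $Q_j$ whenever $S_j$ is clean for both. So Lemma 3.1 gives
$$Z_s(B)\,Z(D_s^s)\equiv Z(B^s)\,Z_s(D_s).$$
Since $Z(D_s^s)$ is a unit, we obtain
$$Z(B)\equiv\kappa_0Z(B^0)+\kappa_1Z(B^1),\qquad \kappa_s=Z_s(D_s)/Z(D_s^s).$$

To identify $\kappa_s$, apply this congruence to $B=D_s$. The set $D_s^{1-s}$ consists of two odd segments at distance $4M+1$, so $Z(D_s^{1-s})\equiv0$ by Lemma 3.2(b). Hence $\kappa_s\equiv Y(D_s)/Y(D_s^s)$. By reflection, both values are congruent to $\kappa$. ∎

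By Lemma 3.2(a), the same rule holds for every horizontal or vertical row, with the same $\kappa$.

## 4. Boundary Signatures

We now fix the cube $\Lambda=\{-N,\dots,N\}^2\times H$, with $N\ge 10M$. Let $u_1,u_2,u_3,u_4$ be the unit vectors pointing east, north, west and south. A *tile* is given by a set of directions and a set of holes. We use six tiles.

| Tile | Directions | Holes |
|---|---|---|
| straight | $1,3$ | none |
| bend | $1,2$ | none |
| short gap | $1,3$ | $0$ |
| long gap | $1,3$ | $0,\ u_1$ |
| tee | $1,3,4$ | none |
| cross | $1,2,3,4$ | $u_2$ |

Given a bit $y_i$ for each direction $i$ of a tile, let $P(y)$ consist of the origin and the points $ku_i$ with $1\le k\le4M+y_i$, with the holes removed. The *signature* of the tile is $y\mapsto Y_\Lambda(P(y))$.

These signatures depend on $M$ and $N$, and the oracle gives them exactly. The valuations in the next two lemmas do not depend on $M$ or $N$. We write a horizontal binary tile as a matrix whose rows are indexed by its west bit.

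**Lemma 4.1.** *The straight tile and the bend are unit multiples of $J$. The short and long gaps are*
$$G_1=\begin{pmatrix}a_0&0\\0&a_1\end{pmatrix},\qquad G_2=\begin{pmatrix}0&b_0\\b_1&0\end{pmatrix},$$
*where $a_0$ and $b_0$ are units, $\nu(a_1)=\nu(\theta)$ and $\nu(b_1)=2\nu(\theta)$. The tee vanishes on inputs of even weight, and is a unit on each input of weight one.*

*Proof.* Each entry claimed to be zero has $|P(y)|$ odd. For each entry claimed to be a unit, $P(y)$ has exactly one perfect matching. For the straight tile and the bend, the two nonzero entries are equal by a reflection of $\Lambda$.

For $a_1$ and $b_1$, the set $P(y)$ consists of two odd segments separated by $k$ holes, where $k=1$ or $k=2$. Every join contains a path from one segment to the other. This path has at least $k$ interior vertices, all of them defects, so the excess is at least $k$. If the excess equals $k$, the path runs straight through the holes and there are no other defects. The rest of the join is then the unique perfect matching of the remaining sources. So the entry is $\theta^k$ times a unit. ∎

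The next lemma is the only place where the third dimension is needed. Its proof is a switching argument of the kind introduced in [10] and applied to Pfaffian relations in [1]. The hole at $u_2$ is essential. Without it the junction would have odd parity and fourfold symmetry, and the terms of its matchgate identity would cancel.

**Lemma 4.2.** *The signature $f$ of the cross is even, and $\Delta(f)$ is $2\theta^4$ times a unit.*

*Proof.* Let $P=P(0000)$, and let $t_i=(4M+1)u_i$ be the four *tips*. Then $|P|=16M$ and $P(y)=P\oplus\{t_i:y_i=1\}$, so $f$ is even. By (1),
$$2\,\theta^{16M+2}Z_\Lambda(\emptyset)^2\,\Delta(f)=\sum_{|y|\text{ even}}(-1)^{y_1+y_3}\,W_\theta(P(y))\,W_\theta(P(\bar y)).\tag{2}$$

Expand the right side over pairs $(F,F')$ of joins, and group the pairs by $X=F\oplus F'$ and $U=F\cap F'$. The sets $X$ and $U$ are disjoint, $\partial X$ is the set of tips, and the pair has weight $\theta^{|X|+2|U|}$.

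Given $X$, $U$ and $y$, a pair is determined by the set $F\setminus U\subseteq X$. This set can be any $(P(y)\oplus\partial U)$-join inside $X$. Call $y$ *feasible* if $P(y)\oplus\partial U$ meets every component of the spanning subgraph $X$ in an even number of vertices. Isolated vertices count as components. There are $2^{c(X)}$ pairs if $y$ is feasible, where $c(X)$ is the dimension of the cycle space of $X$, and there are none otherwise.

Suppose that $X$ connects $t_1$ to $t_j$, where $j\in\{2,4\}$. Flipping $y_1$ and $y_j$ then preserves feasibility and reverses the sign in (2). So this $X$ contributes nothing.

In the remaining case, one component $K$ contains $t_1$ and $t_3$, and a different component $K'$ contains $t_2$ and $t_4$. Call $(X,U)$ *admissible* if, in addition, $P\oplus\partial U$ meets every other component evenly. If it does not, no $y$ is feasible. If it does, feasibility prescribes the parities of $y_1+y_3$ and $y_2+y_4$. These parities are equal, because $|P\oplus\partial U|$ is even. So exactly four vectors of even weight are feasible, and all four have the sign $(-1)^{|(P\oplus\partial U)\cap K|}$. Therefore
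$$\Delta(f)=\frac{2}{Z_\Lambda(\emptyset)^2}\sum_{(X,U)\text{ admissible}}(-1)^{|(P\oplus\partial U)\cap K|}\;2^{c(X)}\,\theta^{|X|+2|U|-16M-2}.\tag{3}$$

We now find the terms of lowest order. An admissible $X$ contains vertex-disjoint paths from $t_1$ to $t_3$ and from $t_2$ to $t_4$. A straight path has length $8M+2$, and any other path has length at least $8M+4$. The two paths cannot both be straight, since they would meet at the origin. So every exponent in (3) is at least $4$.

If the exponent equals $4$, then $U=\emptyset$ and $X$ is the union of the two paths. One path is straight, and the other has exactly two transverse steps. If those steps stayed in the floor, the paths would meet. So the second path rises to the next layer before the origin and descends after it. Admissibility says that the two paths cover all of $P$. This leaves three possibilities.

- The horizontal path rises at $u_3$ and descends at $u_1$. Then $|P\cap K|=8M$, and the sign is $+1$.
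- The vertical path rises at $u_4$ and descends at $u_2$. Then $|P\cap K|=8M+1$, and the sign is $-1$.
- The vertical path rises at $u_4$ and descends at $2u_2$, passing over the hole. Again the sign is $-1$.

In each case $c(X)=0$. The sum in (3) is therefore congruent to $-\theta^4$ modulo $\theta^5$. ∎

Next we assemble tiles. A *tile network* $\Gamma$ is a plane graph with a tile at each vertex, whose directions are matched to the incident edges in cyclic order. Every edge acts as $J$, so its two ends receive opposite bits. The value $\mathrm{val}(\Gamma)$ is the sum, over all such assignments, of the product of the tile signatures.

**Lemma 4.3.** *There is a polynomial $q$ with the following property. If $\Gamma$ has at most $m$ vertices and $N\ge M\,q(m)$, then $\mathrm{val}(\Gamma)$ can be computed modulo $\theta^M$ in polynomial time using the oracle for $\Lambda$.*

*Proof.* A plane graph of maximum degree $4$ has an orthogonal drawing with the same embedding in a grid of polynomial size, and such a drawing can be found in polynomial time [19]. We subdivide loops and parallel edges first. Refine the grid by a constant factor, and reroute the edges near each vertex so that they leave in the directions of its tile.

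Put a suitably rotated straight tile or bend at every other grid point used by the drawing. By Lemma 4.1 and $J^3=J$, this multiplies the value by a known unit. Call the resulting tile network $\Gamma'$.

Scale the drawing by $12M+2$ and place it in the floor. Let $B$ be the set of all lattice points on the drawing, except the holes of the tiles. For a suitable $q$, the set $B$ has room in $\Lambda$.

The midpoint of each edge of $\Gamma'$ is at distance $6M+1$ from its ends. Within distance $4M+1$ of the midpoint, $B$ is a full row, and this remains true after other edges have been cut. We can therefore apply Lemma 3.3 to every edge in turn. Each cut leaves an arm of $4M$ points at one end of the edge and an arm of $4M+1$ points at the other. The two cuts give the two possible orders.

After all cuts, the source set consists of one copy of some $P(y)$ for each vertex of $\Gamma'$. These copies are at distance at least $4M$ from each other. Lemma 3.2 now gives
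$$Y_\Lambda(B)\equiv\kappa^{|E(\Gamma')|}\,\mathrm{val}(\Gamma').$$
The oracle supplies both $Y_\Lambda(B)$ and the unit $\kappa$. ∎

The rest of the reduction is exact algebra over $\mathbb Q$. We only need to control the powers of $p$ by which we divide. In the next two lemmas, all constants and polynomial bounds are independent of $M$ and $N$.

**Lemma 4.4.** *Let $\Omega$ be a planar network of size $m$ whose signatures are $J$, $\mathrm{One}_3$ and the cross. Suppose that $\Omega$ has a bounded number of distinct edge weights, with valuations bounded below by a constant. Given the tile signatures, one can compute in polynomial time an identity*
$$\mathrm{Holant}(\Omega)=\sum_i\lambda_i\,\mathrm{val}(\Gamma_i).$$
*The number of terms, the sizes of the tile networks $\Gamma_i$, and the numbers $-\nu(\lambda_i)$ are all bounded above by a polynomial in $m$.*

*Proof.* Each $J$ can be replaced by a straight tile, at the cost of a unit factor.

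Suppose there are $k$ copies of $\mathrm{One}_3$. Let $c_1,c_3,c_4$ be the values of the tee on the inputs of weight one. Replace each copy of $\mathrm{One}_3$ by a tee, and multiply the weight of its edge in direction $i$ by $\xi/c_i$. The weighted tee equals $\xi\cdot\mathrm{One}_3$, plus a multiple of $\xi^3$ on the input $111$. The value of the network is now a polynomial in $\xi$ of degree at most $3k$, and the coefficient of $\xi^k$ is the value we want. Interpolation at $\xi=1,\dots,3k+1$ recovers this coefficient, with denominators dividing $(3k)!$.

It remains to treat a network of tile signatures with $e$ edges, a bounded number $t$ of distinct weights, and valuations of weights bounded below. Replace the weights by $t$ variables. The value becomes a polynomial of degree at most $e$ in each variable.

Inside a tile network, a chain of one short gap and $\ell$ long gaps acts as
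$$JG_1J\,(G_2J)^\ell=a_1b_0^\ell\begin{pmatrix}1&0\\0&w_\ell\end{pmatrix},\qquad w_\ell=\frac{a_0}{a_1}\Big(\frac{b_1}{b_0}\Big)^{\ell}.$$
Up to a factor of valuation $\nu(\theta)$, this is an ordinary edge of weight $w_\ell$. So tile networks evaluate our polynomial at every point of $\{w_0,\dots,w_e\}^t$.

We have $\nu(w_\ell)=(2\ell-1)\nu(\theta)$. Hence the $w_\ell$ are distinct, and their differences have valuation $O(e)$. Lagrange interpolation now gives the value at the required weights, with coefficients of valuation at least $-O(e^2)$. ∎

We next convert $\Delta(f)\ne0$ into a crossover. A related fact in quantum computation is that every non-Gaussian fermionic state makes matchgate circuits universal [13]. We give a direct construction, because we need to bound the valuations.

**Lemma 4.5.** *Let $f$ be the cross. There is a gadget of bounded size, built from $f$, $J$, $\mathrm{One}_3$ and edge weights, whose signature is a nonzero multiple of the crossover. The multiplier has bounded valuation, and the valuations of the weights are bounded below. The gadget can be computed from $f$ in polynomial time.*

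*Proof.* Choose an entry $f(y^*)$ of least valuation. Then $0\le2\nu(f(y^*))\le\nu(\Delta(f))$, and the right side is bounded by Lemma 4.2. Attach $J$ to each leg $i$ with $y^*_i=1$. Up to the factor $f(y^*)$, this gives the even signature
$$h(y)=f(y\oplus y^*)/f(y^*).$$
Its entries lie in $\mathcal O$, and $h_\emptyset=1$. By (1), the number $\delta=\Delta(h)$ equals $\pm\Delta(f)/f(y^*)^2$. So $\delta$ is nonzero and has bounded valuation.

We show that the six entries $h_{ij}$ can be changed independently, while $h_\emptyset$ and $\Delta(h)$ stay fixed.

*Adjacent legs.* Take $\mathrm{One}_3$ and attach $J$ to one of its legs. This ternary gadget imposes the integer equation $y=y'+z$. Place one copy on each of legs $1$ and $2$ of $h$, with $y'$ facing $h$. Join the two $z$ legs by an edge of weight $w$. This adds $w$ to $h_{12}$, adds $wh_{34}$ to $h_{1234}$, and changes nothing else. So $\Delta(h)$ is preserved. The other three adjacent pairs are treated in the same way.

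*Opposite legs.* We use the signed crossover of [4]. Take the $2\times3$ grid, put $\mathrm{One}_3$ at every vertex, attach a leg at each corner, and give the middle rung weight $-1$. Listing the matchings shows that its signature is $1$ on $0000$, $1010$ and $0101$, is $-1$ on $1111$, and is $0$ elsewhere. Attached to legs $2$ and $3$, it turns $h(y)$ into $(-1)^{y_2y_3}h(y_1,y_3,y_2,y_4)$.

Apply the signed crossover, then the operation above on legs $1$ and $2$, and then the signed crossover again. The net effect is to add $w$ to $h_{13}$ and subtract $wh_{24}$ from $h_{1234}$. Again $\Delta(h)$ is preserved. Using legs $3$ and $4$ in the middle step changes $h_{24}$ instead.

With these operations, set the four adjacent entries to $0$, and set $h_{13}=1$ and $h_{24}=\delta/2$. Since $\Delta(h)=\delta$, we then have $h_{1234}=\delta/2$. Finally, put weight $2/\delta$ on leg $2$. The result is the crossover. Every weight used lies in $\frac12\mathcal O$ or equals $2/\delta$. ∎

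We can now prove the main theorem.

*Proof of Theorem 1.1.* Counting perfect matchings in $3$-regular bipartite graphs is #P-complete [5]. Let $G$ be such a graph, with $m$ vertices and $\mu$ perfect matchings. Note that $\mu\le3^{m/2}<p^m$.

Draw $G$ in the plane with $O(m^2)$ crossings. Put $\mathrm{One}_3$ at each vertex and a crossover at each crossing. The value of this planar network is $\mu$. By Lemmas 4.5 and 4.4,
$$\mu=\sum_i\lambda_i\,\mathrm{val}(\Gamma_i).$$
There is a polynomial $b(m)$, independent of $M$ and $N$, that bounds the number of terms, the sizes of the $\Gamma_i$, and all the numbers $-\nu(\lambda_i)$.

The reduction therefore begins by setting $M=b(m)+m+6$ and $N=M\,(q(b(m))+10)$. It reads the six tile signatures from the oracle for this one cube, and computes the $\lambda_i$ and the $\Gamma_i$. It then obtains each $\mathrm{val}(\Gamma_i)$ modulo $\theta^M$ by Lemma 4.3. The resulting sum differs from $\mu$ by a number of valuation at least $M-b(m)\ge m$. Reducing it modulo $p^m$ gives $\mu$.

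All numbers involved have polynomial bit length. By Lemma 2.1, every query lies on the surface of the cube. If $1/\tau$ is not an integer, then $\theta=\tau$ and every query lies in one face. ∎

Wegner's duality [24] turns this into a statement about a partition function. Subdivide $[0,n]^3$ into unit cubes and put a variable $\pm1$ on each edge. The values on the surface are prescribed. A unit square is *frustrated* if the product of its four edge values is $-1$. The partition function of the $\mathbb Z_2$ *gauge theory* is the sum of $\tau^k$ over all values of the interior edges, where $k$ is the number of frustrated squares not contained in the surface.

**Corollary 4.6.** *Fix a rational $\tau$ with $0<\tau<1$. Computing this partition function from the surface values is #P-hard.*

*Proof.* The dual graph has a vertex for each unit cube and an edge for each interior square. It is the $n\times n\times n$ grid. Let $A$ be the set of unit cubes that have an odd number of frustrated surface squares. Every unit cube has an even number of frustrated faces, so the frustrated interior squares form an $A$-join.

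Flipping an interior edge adds a unit $4$-cycle of the dual graph to this join. Every unit $4$-cycle arises in this way, and these cycles generate the cycle space. So each $A$-join arises from the same number $c_n$ of assignments, and $c_n$ does not depend on the surface values. The partition function is therefore $c_nW_\tau(A)$.

Conversely, let $A$ be an even set of surface vertices of the dual graph, and choose one surface square of each corresponding unit cube. On a sphere, every even set of squares is the frustrated set of some assignment, which can be found by linear algebra over $\mathbb F_2$. So $\langle\sigma_A\rangle$ is a ratio of two values of the partition function. ∎

We finish with the classification in all dimensions.

**Theorem 4.7.** *Fix a rational $\tau$ with $0<\tau<1$. The correlations $\langle\sigma_A\rangle$ on $\{1,\dots,n\}^d$ are computable in polynomial time for $d\le2$. They are #P-hard to compute in each of the following cases.*

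1. *The graph is $\{1,\dots,n\}^d$ for a fixed $d\ge3$, and $A$ lies on its boundary.*
2. *The graph is $\{1,\dots,n\}^2\times\{1,\dots,h\}$ for a fixed $h\ge2$, and $A$ lies on its boundary.*
3. *The graph is the torus $(\mathbb Z/n\mathbb Z)^d$ for a fixed $d\ge3$.*

*Proof.* Let $d\le2$ and let $|A|$ be even. Fix one $A$-join $F_0$. Then $W_\tau(A)$ is $\tau^{|F_0|}$ times the generating function of even subgraphs, with weight $1/\tau$ on the edges of $F_0$ and weight $\tau$ on all other edges. The graph is planar, so this is computable in polynomial time [8, 17].

In the hardness proof, only Lemma 4.2 used any property of $H$, namely that $o$ has exactly one neighbor. This already gives case 2.

For general $H$, choose a neighbor $o'$ of $o$, and modify the cross by moving its central source from $(0,o)$ to $(0,o')$. Equation (3) is unchanged. In a term with exponent $4$, the path that leaves the floor must now pass through $(0,o')$. The same three configurations remain. Each has the opposite sign to before, because the central source now lies on the other path. So Lemma 4.2 holds for the modified cross, and Lemma 4.3 applies to it without change.

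For case 1 with $d\ge4$, let $H$ be a $(d-2)$-dimensional cube and let $o$ be a corner. All sources then lie on the boundary, as do all vertices of odd degree.

For case 3, let $H$ be a $(d-2)$-dimensional torus. The proof of Lemma 3.2(a) uses only the vertices within distance $2M+1$ of $B$. It therefore shows that, for our source sets, the values on the full torus agree modulo $\theta^M$ with those in a box. Since $M\ge6$, this preserves the valuations in Lemmas 4.1 and 4.2. The zero entries and the reflection symmetries in Lemma 4.1 hold exactly on the torus as well, so the reduction goes through. ∎
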